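\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\calclayout
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\allowdisplaybreaks[1]

\newcommand{\bb}{\boldsymbol}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fY}{\mathfrak{Y}}

\title{A sum formula for all Ohno sums and their linear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the sum formula for multiple zeta values to the Ohno sums
$\calO_m(\bb{k})$ of an arbitrary admissible index: $\calO_m(\bb{k})$ is a linear
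combination of products $\zeta(\bb{v})\zeta(l_1,\dots,l_{s-1},l_s+m)$ with explicit
integer coefficients independent of $m$. Hirose, Murahara, Onozuka and Sato asked
for all linear relations among Ohno sums. Our formula characterizes those of weight $w$
by a finite list of relations among multiple zeta values of weight at most $w-2$.
We also find a basis of the module generated by the Ohno sums over Laurent polynomials,
and prove an unconditional exponential lower bound for the dimension in each weight.
\end{abstract}

\maketitle

\section{Introduction}
An index is a tuple $\bb{k}=(k_1,\dots,k_r)$ of positive integers. Its depth is $r$ and
its weight is $\wt(\bb{k}):=k_1+\cdots+k_r$. It is called admissible if it is empty or
$k_r\geq2$, and then it defines the multiple zeta value
\[
\zeta(\bb{k}):=\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}},
\qquad \zeta(\varnothing):=1.
\]
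For a non-empty admissible index $\bb{k}$ and an integer $m\geq0$, the Ohno sum and
its generating series are
\[
\calO_m(\bb{k}):=\sum_{\substack{e_1+\cdots+e_r=m\\ e_1,\dots,e_r\geq0}}
\zeta(k_1+e_1,\dots,k_r+e_r),\qquad
\calO(\bb{k};x):=\sum_{m=0}^{\infty}\calO_m(\bb{k})x^m.
\]
Euler proved $\calO_m(1,2)=\zeta(3+m)$. Granville \cite{G} and Zagier generalized this
to the sum formula
\begin{equation}\label{eq:sum}
\calO_m(\{1\}^{r-1},2)=\zeta(r+1+m),
\end{equation}
where $\{1\}^{r-1}$ is a string of $r-1$ ones. Ohno \cite{O} then showed that
\begin{equation}\label{eq:Ohno}
\calO(\bb{k};x)=\calO(\bb{k}^{\dagger};x)
\end{equation}
for every $\bb{k}$, where $\bb{k}^{\dagger}$ is the dual index.

Hirose, Murahara, Onozuka and Sato \cite{HMOS} discovered that, from weight $6$ on, the
series $\calO(\bb{k};x)$ satisfy linear relations which do not follow from
\eqref{eq:Ohno}. They proved two new families, which were studied further in
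\cite{HSS,M}, and left open the problem of finding all relations. Their conjectural
table has $1530$ independent relations in weight $13$, of which \eqref{eq:Ohno} explains
$1024$. One difficulty is that a single relation among Ohno sums consists of infinitely
many relations among multiple zeta values, of unbounded weight.

In this article, we generalize \eqref{eq:sum} in a different direction from
\eqref{eq:Ohno}. We show that, for every $\bb{k}$, the whole dependence of
$\calO_m(\bb{k})$ on $m$ can be moved into the last entry of an index
(Theorem \ref{MT1}). The resulting expression is unique. This gives a finite, necessary
and sufficient condition for a linear relation among Ohno sums (Corollary \ref{cor:crit}),
a basis over Laurent polynomials (Theorem \ref{MT2}), and a lower bound for the dimension
(Theorem \ref{MT3}). Our answer to the problem of \cite{HMOS} is a criterion: we do not
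obtain a closed formula for the dimensions, and the criterion involves multiple zeta values
of lower weight, whose own linear independence is not known.

The proof starts from the Dirichlet series by which Hirose, Murahara and Onozuka
\cite{HMO} interpolated $\calO_m(\bb{k})$ in $m$ (see also \cite{KO}). Its $N$-th
coefficient is a nested sum with denominators $n$ and $n-N$, and we compute it by a
difference equation in $N$. Difference equations for finite sums with such denominators
were used by Hirose, Maesaka, Seki and Watanabe \cite{HMSW}. We obtain ours by moving a
linear factor through a non-commutative product, a device known from the theory of linear
difference systems; see Borodin \cite{B}.

\section{Main Results}
\subsection{The sum formula}
We first define the coefficients. Consider the free associative rings
\[
\fA:=\mathbb{Z}\langle b,z_1,z_2,\dots\rangle,\qquad
\fY:=\mathbb{Z}\langle y_1,y_2,\dots\rangle,
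\]
graded by $\wt(b)=1$ and $\wt(z_k)=\wt(y_k)=k$. Put
\[
a:=b-z_1,\qquad u_1:=b,\qquad u_{k+1}:=z_{k+1}+z_ka\quad(k\geq1).
\]
For an index $\bb{k}=(k_1,\dots,k_r)$ we write $y_{\bb{k}}:=y_{k_1}\cdots y_{k_r}$, and
similarly $z_{\bb{k}}$ and $u_{\bb{k}}$. The empty product is $1$.

\begin{definition}\label{def:c}
Let $t$ be a central variable. We define ring homomorphisms
$\varphi\colon\fA\to\fY[[t]]$ and $\eta\colon\fA\to\fA[[t]]$ by
$\varphi(b)=y_1$, $\eta(b)=b$ and
\begin{align}
\varphi(z_k)&=t\bigl(\varphi(z_{k+1})+\varphi(a)\varphi(z_k)-y_{k+1}\bigr),
\label{eq:phi}\\
\eta(z_k)&=z_k+t\bigl(\eta(z_{k+1})+\eta(a)\eta(z_k)-u_{k+1}\bigr)
\label{eq:eta}
\end{align}
for all $k\geq1$. We define additive maps $\varphi_j$ and $S_l$ by
\[
\varphi(f)=\sum_{j=0}^{\infty}\varphi_j(f)t^j,\qquad
(1-ta)\eta(f)=f+\sum_{l=1}^{\infty}S_l(f)t^l\qquad(f\in\fA).
\]
For admissible indices $\bb{k}\neq\varnothing$, $\bb{v}$ and
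$\bb{l}=(l_1,\dots,l_s)\neq\varnothing$, let $c(\bb{k};\bb{v},\bb{l})\in\mathbb{Z}$ be
the coefficient of $y_{\bb{k}}$ in
\[
\varphi_{l_s-1}S_{l_{s-1}}\cdots S_{l_1}(au_{\bb{v}}).
\]
\end{definition}

The equations \eqref{eq:phi} and \eqref{eq:eta} determine the coefficients of $t^j$ by
recursion on $j$, simultaneously for all $k$. The recursion shows that $\varphi_j$ and
$S_j$ raise the weight by exactly $j$. Hence $c(\bb{k};\bb{v},\bb{l})=0$ unless
$\wt(\bb{v})+\wt(\bb{l})=\wt(\bb{k})$. We can now state the sum formula.

\begin{theorem}\label{MT1}
Let $\bb{k}$ be a non-empty admissible index. For every integer $m\geq0$, we have
\begin{equation}\label{eq:main}
\calO_m(\bb{k})=\sum_{\bb{v},\bb{l}}c(\bb{k};\bb{v},\bb{l})\,
\zeta(\bb{v})\,\zeta(l_1,\dots,l_{s-1},l_s+m),
\end{equation}
where $\bb{v}$ and $\bb{l}=(l_1,\dots,l_s)\neq\varnothing$ run over the admissible indices
with $\wt(\bb{v})+\wt(\bb{l})=\wt(\bb{k})$.
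\end{theorem}

\begin{example}
The recursion gives
\[
\varphi(a)=y_1+y_2t+(y_3+y_1y_2)t^2+(y_4+2y_1y_3+y_2^2+y_1^2y_2)t^3+\cdots.
\]
Modulo words ending in $y_1$, the only other non-zero terms of weight at most $4$ are
$\varphi_2S_1(a)\equiv-y_2^2$, $\varphi_1S_2(a)\equiv y_1y_3$ and
$\varphi_1(au_2)\equiv-y_1y_3$. Besides the cases $r\leq3$ of \eqref{eq:sum}, we obtain
\begin{align*}
\calO_m(2,2)&=\zeta(4+m)-\zeta(1,3+m),\\
\calO_m(1,3)&=2\zeta(4+m)+\zeta(2,2+m)-\zeta(2)\zeta(2+m).
\end{align*}
\end{example}

\subsection{Linear relations among Ohno sums}
Let $\bb{w}$ be a formal $\mathbb{C}$-linear combination of non-empty admissible indices.
We extend $\calO_m$, $\calO(\,\cdot\,;x)$ and $c(\,\cdot\,;\bb{v},\bb{l})$ linearly to
$\bb{w}$, and put
\[
C_{\bb{l}}(\bb{w}):=\sum_{\bb{v}}c(\bb{w};\bb{v},\bb{l})\zeta(\bb{v}).
\]

\begin{corollary}\label{cor:crit}
The following conditions are equivalent.
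\begin{enumerate}
\item[(i)] $\calO(\bb{w};x)=0$.
\item[(ii)] $\calO_m(\bb{w})=0$ for infinitely many $m$.
\item[(iii)] $C_{\bb{l}}(\bb{w})=0$ for every non-empty admissible index $\bb{l}$.
\end{enumerate}
\end{corollary}

If $\bb{w}$ is homogeneous of weight $w$, then (iii) consists of $2^{w-1}-1$ conditions,
one for each $\bb{l}$ of weight at most $w$. The condition attached to $\bb{l}$ is a linear
relation among multiple zeta values of weight $w-\wt(\bb{l})\leq w-2$.

\begin{remark}
The conditions with $\wt(\bb{l})=w$ are linear equations with integer coefficients, but
they do not suffice. The difference
$\calO(p;x)\calO(q;x)-\calO(p,q;x)-\calO(q,p;x)=\sum_{n\geq1}n^{2-p-q}(n-x)^{-2}$
depends only on $p+q$. So for $\bb{w}=(2,4)+(4,2)-2(3,3)$ we have
$\calO(\bb{w};x)=\calO(2;x)\calO(4;x)-\calO(3;x)^2$, that is,
\[
\calO_m(\bb{w})=\zeta(2)\zeta(4+m)-\zeta(3)\zeta(3+m).
\]
By Proposition \ref{prop:indep} below, $C_{\bb{l}}(\bb{w})=0$ for all $\bb{l}$ of weight
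$6$, although $\calO(\bb{w};x)\neq0$.
\end{remark}

If Laurent polynomials are allowed as coefficients, then the span of the Ohno sums has a
simple description. Let $\calZ\subset\mathbb{R}$ be the $\mathbb{Q}$-algebra spanned by
the multiple zeta values, including $1$. For any index $\bb{h}$, which may be empty or
non-admissible, put
\[
K(\bb{h};x):=\sum_{m=0}^{\infty}\zeta(\bb{h},2+m)x^m.
\]

\begin{theorem}\label{MT2}
The $\mathbb{Q}[x^{\pm1}]$-submodule of $\mathbb{R}((x))$ generated by $1$ and all
$\calO(\bb{k};x)$ is
\begin{equation}\label{eq:module}
\calZ[x^{\pm1}]\oplus\bigoplus_{\bb{h}}\calZ[x^{\pm1}]\,K(\bb{h};x).
\end{equation}
Moreover, $1$ and the series $K(\bb{h};x)$ are linearly independent over $\mathbb{C}(x)$.
\end{theorem}

Finally, let $D_w$ be the dimension of the $\mathbb{C}$-vector space spanned by the series
$\calO(\bb{k};x)$ with $\wt(\bb{k})=w$. The dimension of their $\mathbb{Q}$-span is at
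least $D_w$. Let $F_n$ be the Fibonacci numbers, with $F_1=F_2=1$.

\begin{theorem}\label{MT3}
For integers $w\geq4$ and $0\leq i\leq(w-4)/2$, we have
\[
D_w\geq\binom{w-4-i}{i}.
\]
In particular, $D_w\geq F_{w-3}/w$.
\end{theorem}

Thus $D_w$ grows at least like $1.618^w$. In contrast, the constant terms
$\zeta(\bb{k})$ of these series span a $\mathbb{Q}$-vector space of dimension
$O(1.325^w)$, by Terasoma \cite{T} and Deligne--Goncharov \cite{DG}.

Theorem \ref{MT1} is proved in \S\ref{sec:main}, Corollary \ref{cor:crit} and
Theorem \ref{MT2} in \S\ref{sec:rel}, and Theorem \ref{MT3} in \S\ref{sec:dim}.

\section{The proof of Theorem \ref{MT1}}\label{sec:main}
For an index $\bb{h}=(h_1,\dots,h_r)$ and an integer $N\geq0$, we put
\[
\zeta_N(\bb{h}):=\sum_{0<n_1<\cdots<n_r\leq N}\frac{1}{n_1^{h_1}\cdots n_r^{h_r}},
\qquad S_{\bb{h}}:=S_{h_r}\cdots S_{h_1},
\]
with $\zeta_N(\varnothing):=1$ and $S_{\varnothing}:=\mathrm{id}$. Expanding geometric
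series, we have for $|x|<1$
\begin{equation}\label{eq:series}
\calO(\bb{k};x)=\sum_{0<n_1<\cdots<n_r}f_{k_1}(n_1)\cdots f_{k_r}(n_r),
\qquad f_k(n):=\frac{1}{n^{k-1}(n-x)}.
\end{equation}
The next lemma is the starting point of \cite{HMO}. We include the short proof.

\begin{lemma}\label{lem:dirichlet}
For a non-empty admissible index $\bb{k}=(k_1,\dots,k_r)$ and an integer $N\geq1$, put
\[
\rho_N(\bb{k}):=\sum_{i=1}^r\ \sum_{\substack{0<n_1<\cdots<n_r\\ n_i=N}}\
\prod_{j=1}^r\frac{1}{n_j^{k_j-1}}\prod_{j\neq i}\frac{1}{n_j-N}.
\]
This series converges absolutely, and for every $m\geq0$ we have
\[
\calO_m(\bb{k})=\sum_{N=1}^{\infty}\frac{\rho_N(\bb{k})}{N^{m+1}}.
\]
\end{lemma}

\begin{proof}
Write $H_n:=\zeta_n(1)$. Since $k_r\geq2$, the absolute values of the terms with $i=r$
add up to at most $H_N^{r-1}/N$. For a fixed $i<r$, we put $n_r=N+p$ and see that they
add up to at most
\[
H_N^{i-1}\sum_{p=1}^{\infty}\frac{H_p^{r-i-1}}{p(p+N)}
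\leq\frac{H_N^{i-1}}{\sqrt N}\sum_{p=1}^{\infty}\frac{H_p^{r-i-1}}{p^{3/2}}.
\]
These bounds remain summable over $N$ after division by $N^{m+1}$. By partial fractions,
the coefficient of $x^m$ in $\prod_j(n_j-x)^{-1}$ is
$\sum_in_i^{-m-1}\prod_{j\neq i}(n_j-n_i)^{-1}$. We insert this in \eqref{eq:series} and
collect the terms with $n_i=N$.
\end{proof}

Let $\widehat{\fA}$ and $\widehat{\fY}$ be the completions of $\fA\otimes\mathbb{R}$ and
$\fY\otimes\mathbb{R}$ with respect to the weight. Limits in these algebras are taken
coefficientwise. Setting $t=1/N$ in $\varphi$ and $\eta$, we obtain homomorphisms
\[
\varphi^{(N)}\colon\widehat{\fA}\to\widehat{\fY},\qquad
\eta^{(N)}\colon\widehat{\fA}\to\widehat{\fA}.
\]
They do not lower the weight, so they commute with limits. They map the left ideal
$\widehat{\fA}b$ into $\widehat{\fY}y_1$ and $\widehat{\fA}b$, respectively.

\begin{definition}
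For a positive integer $n$, put $L(n):=1+\sum_{k\geq1}z_kn^{-k}\in\widehat{\fA}$. For
integers $M\geq N\geq1$, we define
\[
R_{N,M}:=\frac{1}{\gamma_{N,M}}\prod_{n=1}^M\bigl((n-N+a)L(n)\bigr),
\qquad \gamma_{N,M}:=\prod_{\substack{1\leq n\leq M\\ n\neq N}}(n-N).
\]
Here and below, the factors are ordered from left to right by increasing $n$.
\end{definition}

\begin{proposition}\label{prop:step}
Let $\bb{k}$ be a non-empty admissible index. The coefficient of $y_{\bb{k}}$ in
$\varphi^{(N)}(R_{N,M})$ tends to $\rho_N(\bb{k})$ as $M\to\infty$. Moreover, for $M>N$
we have
\begin{equation}\label{eq:step}
\Bigl(1-\frac{a}{N}\Bigr)\eta^{(N)}(R_{N,M})=R_{N+1,M}\Bigl(1+\frac{a}{M-N}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $a+z_1=b$, we have
\begin{align*}
(n-N+a)L(n)&=n-N+b+\sum_{k\geq1}(z_{k+1}+az_k-Nz_k)n^{-k},\\
L(n)(n-N+a)&=n-N+b+\sum_{k\geq1}(u_{k+1}-Nz_k)n^{-k}.
\end{align*}
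The equations \eqref{eq:phi} and \eqref{eq:eta} say that $z_{k+1}+az_k-Nz_k$ is sent to
$y_{k+1}$ by $\varphi^{(N)}$ and to $u_{k+1}-Nz_k$ by $\eta^{(N)}$. Therefore
\begin{align}
\varphi^{(N)}\bigl((n-N+a)L(n)\bigr)&=n-N+\sum_{k\geq1}\frac{y_k}{n^{k-1}},
\label{eq:factor}\\
\eta^{(N)}\bigl((n-N+a)L(n)\bigr)&=L(n)(n-N+a).\label{eq:swap}
\end{align}

Multiply \eqref{eq:factor} over $1\leq n\leq M$ and divide by $\gamma_{N,M}$. The factor
with $n=N$ has no constant term, so it supplies one letter to every word. Each other factor
becomes $1+\sum_ky_kn^{1-k}/(n-N)$. Hence the coefficient of $y_{\bb{k}}$ is the part of
$\rho_N(\bb{k})$ with $n_r\leq M$. This proves the first assertion.

For the second, we regroup the product of the right hand sides of \eqref{eq:swap}:
\[
(a-N)\prod_{n=1}^M\bigl(L(n)(n-N+a)\bigr)
=\Biggl(\prod_{n=1}^M\bigl((n-N-1+a)L(n)\bigr)\Biggr)(M-N+a).
\]
From $\gamma_{N,M}=(-1)^{N-1}(N-1)!\,(M-N)!$ we get
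$-N\gamma_{N,M}=(M-N)\gamma_{N+1,M}$. Dividing by this number gives \eqref{eq:step}.
\end{proof}

\begin{corollary}\label{cor:R}
For every $N\geq1$, the limit $R_N:=\lim_{M\to\infty}R_{N,M}$ exists in
$\widehat{\fA}/\widehat{\fA}b$, and
\begin{equation}\label{eq:R}
R_1=\sum_{\bb{v}\colon\mathrm{admissible}}\zeta(\bb{v})\,au_{\bb{v}},\qquad
R_N=\sum_{\bb{h}}\zeta_{N-1}(\bb{h})\,S_{\bb{h}}(R_1),
\end{equation}
where $\bb{h}$ runs over all indices.
\end{corollary}

\begin{proof}
We have $L(n)(1+a/n)=1+\sum_{k\geq1}u_kn^{-k}$, and hence
\[
R_{1,M}=a\Biggl(\prod_{n=1}^{M-1}L(n)\Bigl(1+\frac an\Bigr)\Biggr)L(M)
=\Biggl(\sum_{\bb{v}}\zeta_{M-1}(\bb{v})\,au_{\bb{v}}\Biggr)L(M),
\]
where $\bb{v}$ runs over all indices. Each $\zeta_{M-1}(\bb{v})$ grows at most like a power
of $\log M$, while the coefficients of $L(M)-1$ are $O(1/M)$. So the factor $L(M)$ does not
affect the limit. If $\bb{v}$ is not admissible, then $u_{\bb{v}}$ ends in $u_1=b$. This
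proves the formula for $R_1$.

For fixed $N$, the coefficients of $(1+a/(n-N))L(n)-1$ are $O(1/n)$. Thus every coefficient
of $R_{N,M}$ grows at most like a power of $\log M$, and the last factor in \eqref{eq:step}
does not affect the limit either. By induction on $N$, all the limits $R_N$ exist and
satisfy
\[
R_{N+1}=\Bigl(1-\frac aN\Bigr)\eta^{(N)}(R_N)
=\Biggl(\mathrm{id}+\sum_{l\geq1}\frac{S_l}{N^l}\Biggr)(R_N).
\]
Iterating this equation gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{MT1}$]
The word $y_{\bb{k}}$ does not end in $y_1$. So Proposition \ref{prop:step} and
Corollary \ref{cor:R} show that $\rho_N(\bb{k})$ is the coefficient of $y_{\bb{k}}$ in
\[
\varphi^{(N)}(R_N)=\sum_{j\geq0}\sum_{\bb{h}}\sum_{\bb{v}}
\frac{\zeta_{N-1}(\bb{h})}{N^j}\,\zeta(\bb{v})\,\varphi_jS_{\bb{h}}(au_{\bb{v}}).
\]
Only finitely many terms contribute, by the weight. Those with $j=0$ do not contribute,
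because $\varphi_0$ takes values in $\mathbb{Z}[y_1]$. Putting $\bb{l}=(\bb{h},j+1)$,
we obtain
\[
\rho_N(\bb{k})=\sum_{\bb{v},\bb{l}}c(\bb{k};\bb{v},\bb{l})\,\zeta(\bb{v})\,
\frac{\zeta_{N-1}(l_1,\dots,l_{s-1})}{N^{l_s-1}}.
\]
We divide by $N^{m+1}$ and sum over $N$. By Lemma \ref{lem:dirichlet}, the result is
\eqref{eq:main}.
\end{proof}

\begin{remark}
In the last step, $m$ may be any complex number with non-negative real part. Hence the
function of \cite{HMO} which interpolates $\calO_m(\bb{k})$ is also given by the right hand
side of \eqref{eq:main}. In particular, it is a finite $\calZ$-linear combination of
multiple zeta functions in which only the last argument varies.
\end{remark}

\section{Linear relations}\label{sec:rel}
\subsection{Independence of multiple harmonic sums}
We use the theorem of Hoang Ngoc Minh, Petitot and van der Hoeven \cite{MPH} that the
multiple polylogarithms
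\[
\mathrm{Li}_{\bb{h},j}(z)=\sum_{N=1}^{\infty}\frac{\zeta_{N-1}(\bb{h})}{N^j}z^N
\]
are linearly independent over $\mathbb{C}$, where $\bb{h}$ runs over all indices and $j$
over the positive integers. In other words, the sequences
\begin{equation}\label{eq:seq}
\bigl(N^{-j}\zeta_{N-1}(\bb{h})\bigr)_{N\geq1}
\end{equation}
are linearly independent over $\mathbb{C}$. The same holds when $j$ runs over all integers,
as we see by dividing a relation by a large power of $N$.

\begin{proposition}\label{prop:indep}
Let $C_{\bb{l}}$ be complex numbers indexed by the non-empty admissible indices, almost all
of them zero. If
\[
\sum_{\bb{l}}C_{\bb{l}}\,\zeta(l_1,\dots,l_{s-1},l_s+m)=0
\]
for infinitely many integers $m\geq0$, then all $C_{\bb{l}}$ are zero.
\end{proposition}

\begin{proof}
The left hand side is $\sum_{N\geq1}\rho_NN^{-m-1}$ with the bounded sequence
\[
\rho_N:=\sum_{\bb{l}}C_{\bb{l}}N^{1-l_s}\zeta_{N-1}(l_1,\dots,l_{s-1}).
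\]
Suppose that $N_0$ is the least integer with $\rho_{N_0}\neq0$. Then
$N_0^{m+1}\sum_N\rho_NN^{-m-1}$ tends to $\rho_{N_0}$ as $m\to\infty$, contrary to the
assumption. So all $\rho_N$ vanish, and the claim follows from the independence of
\eqref{eq:seq}.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:crit}$]
Clearly (i) implies (ii). By Theorem \ref{MT1} and Proposition \ref{prop:indep}, (ii)
implies (iii). By Theorem \ref{MT1}, (iii) implies (i).
\end{proof}

\subsection{The module generated by the Ohno sums}
\begin{proof}[Proof of Theorem $\ref{MT2}$]
The series
\begin{equation}\label{eq:K}
K(\bb{h};x)=\sum_{N=1}^{\infty}\frac{\zeta_{N-1}(\bb{h})}{N(N-x)}
\end{equation}
is meromorphic on $\mathbb{C}$. Suppose that
$P(x)+\sum_{\bb{h}}P_{\bb{h}}(x)K(\bb{h};x)=0$ with polynomials $P$ and $P_{\bb{h}}$. Taking
the residue at $x=N$, we get $\sum_{\bb{h}}P_{\bb{h}}(N)\zeta_{N-1}(\bb{h})=0$ for all
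$N\geq1$. By the independence of \eqref{eq:seq}, all $P_{\bb{h}}$ vanish, and then $P=0$.
This proves the last assertion and shows that the sum \eqref{eq:module} is direct.

Let $\mathcal{M}$ be the module generated by $1$ and the Ohno sums. For $l\geq2$, we have
\[
\sum_{m=0}^{\infty}\zeta(\bb{h},l+m)x^m
=x^{2-l}\Biggl(K(\bb{h};x)-\sum_{i=0}^{l-3}\zeta(\bb{h},2+i)x^i\Biggr).
\]
Hence $\mathcal{M}$ is contained in \eqref{eq:module} by Theorem \ref{MT1}.

Conversely, we show that $\zeta(\bb{v})$ and $\zeta(\bb{v})K(\bb{h};x)$ belong to
$\mathcal{M}$ for every admissible $\bb{v}$. For $p\geq1$ we have
\begin{equation}\label{eq:convert}
\frac{1}{n^p}=f_p(n)-xf_{p+1}(n),\qquad \frac{1}{n^p(n-x)}=f_{p+1}(n).
\end{equation}
Applying the first identity to each variable of $\zeta(\bb{v})$ and using
\eqref{eq:series}, we get $\zeta(\bb{v})\in\mathcal{M}$. Next, multiply \eqref{eq:K} by
$\zeta(\bb{v})$ and split the product according to the relative order of all summation
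variables. This gives a finite sum of series
\[
\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{p_1}\cdots n_r^{p_r}}\cdot\frac{1}{n_i-x},
\]
in which $p_1,\dots,p_r\geq1$, and $p_r\geq2$ unless $i=r$. By \eqref{eq:convert}, each of
them is a $\mathbb{Z}[x]$-linear combination of series \eqref{eq:series} with admissible
indices.
\end{proof}

\section{A lower bound for the dimension}\label{sec:dim}
Let $A_n$ and $Y_n$ be the parts of weight $n$ of $(\fA/\fA b)\otimes\mathbb{C}$ and
$(\fY/\fY y_1)\otimes\mathbb{C}$. For $n\geq1$, they have bases consisting of the words of
weight $n$ of the form
\begin{equation}\label{eq:words}
b^{p_1}z_{q_1+1}\cdots b^{p_h}z_{q_h+1}\qquad\text{and}\qquad
y_1^{p_1}y_{q_1+2}\cdots y_1^{p_h}y_{q_h+2},
\end{equation}
respectively, where $h\geq1$ and $p_i,q_i\geq0$. The height of a word is its number of
letters other than $b$ or $y_1$; for the words \eqref{eq:words} it is $h$.

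\begin{lemma}\label{lem:height}
For $n,j\geq1$, the kernel of $\varphi_j\colon A_n\to Y_{n+j}$ is contained in the span of
the words of height greater than $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, all words in $\varphi(z_k)$ have positive height. Modulo words of height
at least $2$, we have
$\varphi(z_k)\equiv t(\varphi(z_{k+1})+y_1\varphi(z_k)-y_{k+1})$, and hence
\[
\varphi(z_k)\equiv-\sum_{p,q\geq0}\binom{p+q}{p}y_1^py_{k+1+q}\,t^{p+q+1}.
\]
Identify each of the words \eqref{eq:words} with the monomial
$\prod_{i=1}^h\beta_i^{p_i}\xi_i^{q_i}$ in commuting variables. Let $f\in A_n$ be non-zero,
let $h$ be the least height occurring in $f$, and let $f_h$ be the polynomial corresponding
to the part of height $h$. Then the part of height $h$ of $\varphi(f)$ is
\[
f_h\cdot\prod_{i=1}^h\frac{-t}{1-t(\beta_i+\xi_i)}.
\]
If $h\leq j$, the coefficient of $t^j$ in the product is a non-zero polynomial. Therefore
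$\varphi_j(f)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{MT3}$]
Put $j:=i+2$ and $n:=w-j$. Let $I$ be the set of indices of weight $n-1$ and depth $j-1$.
It has $\binom{w-4-i}{i}$ elements.

The elements $a,z_1,z_2,\dots$ also generate $\fA$ freely. For $\bb{h}\in I$ and
$f\in\widehat{\fA}$, write $f$ in these letters and put
\[
\lambda_{\bb{h}}(f):=(\text{coefficient of }z_{\bb{h}}a)
-(\text{coefficient of }z_{\bb{h}}z_1).
\]
Since $b=a+z_1$, this functional vanishes on $\widehat{\fA}b$, and so it defines a
functional on $A_n$. It also vanishes on the words of height greater than $j$, because
$z_{\bb{h}}a$ and $z_{\bb{h}}z_1$ contain at most $j$ letters $z_k$. By
Lemma \ref{lem:height}, there is a functional $\mu_{\bb{h}}$ on $Y_w$ such that
$\lambda_{\bb{h}}=\mu_{\bb{h}}\circ\varphi_j$ on $A_n$. Define
\[
\bb{w}_{\bb{h}}:=\sum_{\bb{k}}\mu_{\bb{h}}(y_{\bb{k}})\,\bb{k},
\]
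where $\bb{k}$ runs over the admissible indices of weight $w$. By Definition \ref{def:c}
and \eqref{eq:R}, for every index $\bb{h}'$ we have
\begin{equation}\label{eq:C}
C_{(\bb{h}',j+1)}(\bb{w}_{\bb{h}})=\lambda_{\bb{h}}\bigl(S_{\bb{h}'}(R_1)\bigr).
\end{equation}

We compute the right hand side. The $N$-th factor of $R_{N,M}$ is $aL(N)$, so every word
occurring in $R_{N,M}$ contains $a$. In the word $z_{\bb{h}}a$, the only letter $a$ must
come from this factor, and the other letters come from $L(1),\dots,L(N-1)$. Hence
$\lambda_{\bb{h}}(R_N)=\zeta_{N-1}(\bb{h})$ for all $N\geq1$. Comparing this with
\eqref{eq:R} and using the independence of \eqref{eq:seq}, we see that \eqref{eq:C} equals
$1$ for $\bb{h}'=\bb{h}$ and $0$ otherwise.

By Corollary \ref{cor:crit}, the series $\calO(\bb{w}_{\bb{h}};x)$ with $\bb{h}\in I$ are
therefore linearly independent over $\mathbb{C}$. This proves the first inequality. The
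second follows because $\sum_i\binom{w-4-i}{i}=F_{w-3}$ is a sum of fewer than $w$ terms.
\end{proof}

\end{document}
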